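\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\indef}{indef}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Polh}{Polh}
\newcommand{\rt}{\rightarrowtail}
\newcommand{\sm}{\smallskip}

\begin{document}

\begin{center}
\Large\bf A short proof of the product theorem\\ for polyhomomorphisms
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small A polyhomomorphism between locally compact groups $G$ and $H$ is a
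Haar measure on a closed subgroup of $G\times H$ whose marginals do not exceed
the Haar measures of $G$ and $H$. Neretin proved that the product of two such
measures, taken as Markov kernels, is a Haar measure on the product of the
underlying relations, and he found its normalization. We give a short proof of
this theorem. The product of the relations is closed because it is the
stabilizer of the product of the kernels, and the normalization is found by
counting cosets. The argument needs no operators, no properness of relations,
and no unimodularity. From the theorem we deduce that polyhomomorphisms act in
$L^2$ by multiples of partial isometries.}

\section{Polyhomomorphisms and their products}

{\it All ambient groups are Hausdorff, locally compact and second countable;
they need not be unimodular.} Measures are nonnegative and Borel. A measure is
{\it Radon} if it is finite on compact sets. Such a measure is determined by
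the integrals of functions from $C_c$, the space of compactly supported
continuous functions. A {\it Haar measure} is a nonzero left-invariant Radon
measure. It is unique up to a positive factor and is positive on nonempty open
sets, see \cite[Sect.~VII.1]{Bour}.

A measure is {\it concentrated} on a Borel set if the complement of this set is
null. For a measure $\mu$ on a group, $x\mu$ is its image under the translation
$y\mapsto xy$. We write $e$ for the unit of a group, $\delta_x$ for the unit
mass at $x$, and $I_A$ for the indicator of a set $A$.

\punct{Relations.} With a subgroup $R\subset G\times H$ we associate its
projections $\dom R\subset G$ and $\im R\subset H$, and their normal subgroups
$$
\ker R=\{g:(g,e)\in R\},\qquad \indef R=\{h:(e,h)\in R\}.
$$
Interchanging the coordinates, we get a subgroup $R^\square\subset H\times G$.
If $T$ is a subgroup of $H\times K$, then
$$
TR=\{(g,k):\ (g,h)\in R\text{ and }(h,k)\in T\text{ for some }h\in H\}
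$$
is a subgroup of $G\times K$. The notation follows \cite{Ner}.

\punct{Polyhomomorphisms.} Fix Haar measures $\gamma$, $\eta$, $\varkappa$ on
groups $G$, $H$, $K$. A {\it polyhomomorphism} $R^\circ=(R,\rho):G\rt H$
consists of a closed subgroup $R\subset G\times H$ and a Haar measure $\rho$ on
$R$ such that
\begin{equation}
\rho(A\times H)\le\gamma(A),\qquad \rho(G\times B)\le\eta(B)
\label{eq:dominated}
\end{equation}
for all Borel sets $A\subset G$, $B\subset H$. Here $\rho$ is viewed as a
measure on $G\times H$, and we identify $R^\circ$ with this measure. Adding the
zero measure to these objects, we obtain the set $\Polh(G,H)$.

\begin{proposition}\label{pr:marginals}
For a nonzero polyhomomorphism $R^\circ=(R,\rho)$, the subgroups $\dom R$ and
$\im R$ are open, and there are constants
$\alpha(R^\circ),\beta(R^\circ)\in(0,1]$ such that
\begin{align*}
\rho(A\times H)&=\alpha(R^\circ)\,\gamma(A\cap\dom R),\\
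\rho(G\times B)&=\beta(R^\circ)\,\eta(B\cap\im R).
\end{align*}
\end{proposition}

This is \cite[Proposition 1.2.b,d]{Ner}. We prove it in
Subsect.~\ref{ss:marginals}.

\punct{Polymorphisms. Preliminaries.} The material of this subsection is
standard, see \cite{Ver}, \cite[Sect.~VIII.4]{Ner-book}.

\sm

{\sc A. The product.} Any measure $\rho$ on $G\times H$ satisfying
\eqref{eq:dominated} is called a {\it polymorphism} $G\rt H$. By the
disintegration theorem (see \cite[Sect.~10.4]{Bog}), there are measurable
families of measures $\rho_g$ on $H$ and $\rho^h$ on $G$, of total mass at most
$1$ and unique almost everywhere, such that
\begin{equation}
\rho=\int_G\delta_g\times\rho_g\,d\gamma(g)=\int_H\rho^h\times\delta_h\,d\eta(h).
\label{eq:disintegration}
\end{equation}
These are the usual conditional probabilities multiplied by the densities of
the marginals. The {\it product} of polymorphisms $\rho:G\rt H$ and
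$\tau:H\rt K$ is defined by $(\tau\rho)_g=\int_H\tau_h\,d\rho_g(h)$. Using the
two expressions \eqref{eq:disintegration} in turn, we get
$$
(\tau\rho)(A\times C)=\int_{A\times H}\tau_h(C)\,d\rho(g,h)
=\int_H\rho^h(A)\,\tau_h(C)\,d\eta(h),
$$
that is,
\begin{equation}
\tau\rho=\int_H\rho^h\times\tau_h\,d\eta(h).
\label{eq:symmetric}
\end{equation}
Since $\rho^h$ and $\tau_h$ have mass at most $1$, this is a polymorphism
$G\rt K$. Formula \eqref{eq:symmetric} also shows that
$(\tau\rho)^\square=\rho^\square\tau^\square$, where $\square$ again denotes
the interchange of coordinates.

\sm

{\sc B. Operators} (needed only for the corollaries). The formula
$\Pi(\rho)\psi(g)=\int_H\psi\,d\rho_g$ defines a contraction
$L^2(H)\to L^2(G)$. Its matrix elements are
\begin{equation}
\langle\Pi(\rho)\psi,\varphi\rangle=\int\overline{\varphi(g)}\,\psi(h)\,d\rho(g,h),
\label{eq:matrix}
\end{equation}
so it determines $\rho$. We have $\Pi(\tau\rho)=\Pi(\rho)\Pi(\tau)$ and
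$\Pi(\rho^\square)=\Pi(\rho)^*$.

\punct{The product theorem.}

\begin{theorem}\label{th:product}
Let $R^\circ=(R,\rho):G\rt H$ and $T^\circ=(T,\tau):H\rt K$ be nonzero
polyhomomorphisms. Then the subgroup $S=TR$ is closed, and the product
$\sigma=\tau\rho$ of polymorphisms is a Haar measure on $S$. The
polyhomomorphism $S^\circ=(S,\sigma)$ satisfies
\begin{align}
\alpha(S^\circ)&=\frac{\alpha(R^\circ)\,\alpha(T^\circ)}
{[\indef R:\indef R\cap\dom T]},\label{eq:alpha}\\
\beta(S^\circ)&=\frac{\beta(R^\circ)\,\beta(T^\circ)}
{[\ker T:\ker T\cap\im R]},\label{eq:beta}
\end{align}
and both indices are finite.
\end{theorem}

The proof takes up Subsect.~\ref{ss:lemma}--\ref{ss:product}.

\sm

{\sc Remark.} For unimodular groups this is the main theorem of Neretin's paper
\cite[Theorem 1.5]{Ner}. There $T^\circ R^\circ$ is defined as the group $TR$
with the Haar measure normalized by \eqref{eq:alpha}--\eqref{eq:beta}, and the
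theorem identifies it with the product of polymorphisms. Our formulation
includes the correctness of that definition: $TR$ is closed, and the two
normalizations agree. If one of the factors is zero, then both products are
zero by definition. \hfill$\boxtimes$

\punct{Consequences.} We also recover the other general statements of
\cite{Ner}, namely, Lemma 1.3, Propositions 1.4, 1.6, the rest of
Proposition 1.2, and the constant in Proposition 1.7. None of them is used in
the proof of Theorem~\ref{th:product}. The results of \cite{Ner} on special
semigroups of polyendomorphisms and on linear groups over finite fields are
outside the scope of this note.

Equip $\Polh(G,H)$ with the vague topology, that is, the topology of
convergence of integrals of functions from $C_c(G\times H)$.

\begin{corollary}\label{cor:category}
Polyhomomorphisms form a category. The spaces $\Polh(G,H)$ are compact and
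metrizable, and the product is separately continuous.
\end{corollary}

The proof is in Subsect.~\ref{ss:category}.

\sm

Call $(\Phi,\Delta)$ a {\it pair} in $G$ if $\Phi$ is an open subgroup of $G$
and $\Delta$ is a compact normal subgroup of $\Phi$. Let $P_{\Phi|\Delta}$ be
the orthogonal projection of $L^2(G)$ onto the space of $\Delta$-invariant
functions vanishing outside $\Phi$.

\begin{corollary}\label{cor:operators}
Let $R^\circ=(R,\rho):G\rt H$ be nonzero. Put $\Pi=\Pi(\rho)$ and
$c=\alpha(R^\circ)\beta(R^\circ)$.

{\rm a)} The groups $\ker R$ and $\indef R$ are compact. If $G$ is unimodular,
then so is $R$.

{\rm b)} The operator $c^{-1/2}\,\Pi$ is a partial isometry. More precisely,
$$
\Pi\,\Pi^*=c\,P_{\dom R|\ker R},\qquad \Pi^*\Pi=c\,P_{\im R|\indef R}.
$$

{\rm c)} For any pairs $(\Phi,\Delta)$ and $(\Psi,\Gamma)$ in $G$, the operator
$$
\bigl([\Delta:\Delta\cap\Psi]\cdot[\Gamma:\Gamma\cap\Phi]\bigr)^{1/2}\,
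P_{\Phi|\Delta}\,P_{\Psi|\Gamma}
$$
is a nonzero partial isometry.
\end{corollary}

The proof is in Subsect.~\ref{ss:operators}.

\punct{References and comparison of proofs.} Schmidt and Vershik \cite{SV}
studied the case of compact groups and relations with surjective projections.
They remarked, without proof, that the product of such relations is a case of
the product of polymorphisms; both indices equal $1$ there. For compact Abelian
groups, the partial isometry property was observed by Cuntz and Vershik
\cite[Sect.~4]{CV}.

The only earlier proof of the general theorem known to us is the one in
\cite[Subsect.~2.1--2.3]{Ner}. It first derives the compactness of $\ker R$ and
$\indef R$ from the integration formula for a quotient group. It then
introduces bi-proper relations and proves three lemmas about them, in order to
see that $TR$ is closed and supports $\tau\rho$. The constants come from a
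fourth lemma, which computes the action of $\Pi(\rho)$ on two classes of
indicator functions.

Below, Lemma~\ref{l:stabilizer} gives both Proposition~\ref{pr:marginals} and
the closedness of $TR$. The support is read off from \eqref{eq:symmetric}. A
single count of cosets gives both the constants and the finiteness of the
indices.

Two ideas are taken from \cite{Ner}. The invariance of $\tau\rho$ (Step 2) is
the intertwining argument of \cite[Subsect.~2.3]{Ner}, written for conditional
measures, and translates by elements of $\indef R$ (Step 4) are used in
\cite[Lemma 2.4.b]{Ner}. Formula \eqref{eq:symmetric} is the familiar
relatively independent product of ergodic theory, see \cite{Fur}.
Lemma~\ref{l:stabilizer} is an elementary relative of the Weil--Mackey converse
to Haar's theorem \cite{Mack}, and we claim no novelty for it. The compactness
in Corollary~\ref{cor:category} and its proof are due to Bourbaki
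\cite[Sect.~VIII.5]{Bour}.

\section{Proofs}

\punct{Invariant measures concentrated on subgroups.}\label{ss:lemma}

\begin{lemma}\label{l:stabilizer}
Let $S$ be a Borel subgroup of a group $X$. Let $\mu$ be a nonzero Radon
measure on $X$ that is concentrated on $S$ and satisfies $s\mu=\mu$ for all
$s\in S$. Then $S$ is closed, and so $\mu$ is a Haar measure on $S$.
\end{lemma}

{\sc Proof.} The subgroup $\Stab\mu=\{x\in X:x\mu=\mu\}$ is closed, because
$x\mapsto\int f(xy)\,d\mu(y)$ is continuous for each $f\in C_c(X)$. It contains
$S$. Conversely, if $x\mu=\mu$, then $\mu$ is concentrated on both $S$ and
$xS$. As $\mu\ne0$, these cosets meet, and $x\in S$. Thus $S=\Stab\mu$.
\hfill$\square$

\punct{Marginals. Proof of Proposition \ref{pr:marginals}.}\label{ss:marginals}
The subgroup $\dom R$ is $\sigma$-compact, hence Borel. The marginal
$\mu(A)=\rho(A\times H)$ is nonzero and concentrated on $\dom R$, and it is
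Radon since $\mu\le\gamma$. Translating $\rho$ by $(a,b)\in R$, we see that
$a\mu=\mu$ for every $a\in\dom R$. By Lemma~\ref{l:stabilizer}, $\dom R$ is
closed and $\mu$ is a Haar measure on it.

Since $\gamma(\dom R)\ge\mu(\dom R)>0$, the restriction of $\gamma$ to $\dom R$
is also a Haar measure. So $\mu$ is this restriction multiplied by a constant
from $(0,1]$. As $\gamma$ is $\sigma$-finite, the closed subgroup $\dom R$ has
at most countably many cosets, and by Baire's theorem it is open. For the
second marginal, replace $\rho$ by $\rho^\square$. \hfill$\square$

\punct{The product. Proof of Theorem \ref{th:product}.}\label{ss:product}
Put $N=\indef R$ and $D=\dom T$. The subgroup $S$ is a projection of the closed
set $\{(g,h,k):(g,h)\in R,\ (h,k)\in T\}$, so it is $\sigma$-compact and hence
Borel. The measure $\sigma=\int_H\rho^h\times\tau_h\,d\eta(h)$ is a
polymorphism, hence Radon. Steps 1--3 verify the other hypotheses of
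Lemma~\ref{l:stabilizer}.

\sm

{\sc Step 1. The measure $\sigma$ is concentrated on $S$.} By
\eqref{eq:disintegration}, for almost all $h$ the measure $\rho^h$ is
concentrated on $\{g:(g,h)\in R\}$, and $\tau_h$ is concentrated on
$\{k:(h,k)\in T\}$. The Cartesian product of these two sets lies in $S$.

\sm

{\sc Step 2. It is $S$-invariant.} Fix $(a,c)\in S$ and choose $b$ with
$(a,b)\in R$, $(b,c)\in T$. By the invariance of $\tau$ and of $\eta$,
$$
\int_H\delta_{bh}\times c\tau_h\,d\eta(h)=(b,c)\tau=\tau
=\int_H\delta_{bh}\times\tau_{bh}\,d\eta(h).
$$
The uniqueness of disintegration gives $c\tau_h=\tau_{bh}$ for almost all $h$.
In the same way, $a\rho^h=\rho^{bh}$ for almost all $h$. Hence
$$
(a,c)\sigma=\int_H\rho^{bh}\times\tau_{bh}\,d\eta(h)=\sigma.
$$

{\sc Step 3. It is nonzero.} The function $h\mapsto\tau_h(K)$ is the density of
the first marginal of $\tau$. By Proposition~\ref{pr:marginals}, it equals
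$\alpha(T^\circ)I_D$ almost everywhere. So for every Borel set $A\subset G$,
\begin{equation}
\sigma(A\times K)=\alpha(T^\circ)\int_D\rho^h(A)\,d\eta(h)
=\alpha(T^\circ)\,\rho(A\times D).
\label{eq:marginal}
\end{equation}
For $A=G$ this is positive, since $R\cap(G\times D)$ is an open subgroup of
$R$.

By Lemma~\ref{l:stabilizer}, $S$ is closed and $\sigma$ is a Haar measure on
$S$. Thus $S^\circ$ is a polyhomomorphism.

\sm

{\sc Step 4. The constants.} Take a Borel set $A$ with $0<\gamma(A)<\infty$ in
the open subgroup $\dom S\subset\dom R$. Let $(g,h)\in R$ and $g\in A$. Since
$g\in\dom S$, there is $d\in D$ with $(g,d)\in R$, and then $hd^{-1}\in N$.
Therefore
$$
R\cap(A\times H)\subset A\times ND.
$$
The set $ND$ is a disjoint union of $m=[N:N\cap D]$ cosets $nD$ with $n\in N$.
There are at most countably many of them, as $D$ is open. Translation by
$(e,n)\in R$ shows that $\rho(A\times nD)=\rho(A\times D)$. Together with
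\eqref{eq:marginal}, this gives
$$
\alpha(R^\circ)\,\gamma(A)=\rho(A\times H)=m\,\rho(A\times D)
=m\,\frac{\alpha(S^\circ)}{\alpha(T^\circ)}\,\gamma(A).
$$
So $m$ is finite and \eqref{eq:alpha} holds. Applying this to the product
$\sigma^\square=\rho^\square\tau^\square$, we get \eqref{eq:beta} and the
finiteness of the second index. The theorem is proved. \hfill$\square$

\punct{The category and its topology. Proof of Corollary
\ref{cor:category}.}\label{ss:category}
By Theorem~\ref{th:product}, polyhomomorphisms are closed under the product of
polymorphisms. This product is associative, since $\Pi$ is injective and turns
it into the product of operators. The identity of $G$ is the image of $\gamma$
on the diagonal.

The inequalities \eqref{eq:dominated} bound measures uniformly on compact sets
and are preserved under vague limits. So polymorphisms $G\rt H$ form a compact
metrizable space, and we must show that $\Polh(G,H)$ is closed in it. Let
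$(R_j,\rho_j)$ converge to a measure $\rho\ne0$, and let $x$ lie in the support
of $\rho$. Each neighborhood of $x$ meets $R_j$ for all large $j$, so there are
$x_j\in R_j$ tending to $x$. For $f\in C_c(G\times H)$, the functions
$f(x_j\,\cdot)$ tend to $f(x\,\cdot)$ uniformly and have supports in one
compact set. Hence $x\rho=\lim x_j\rho_j=\lim\rho_j=\rho$. Thus $\rho$ is
concentrated on the closed subgroup $\Stab\rho$, and so is a Haar measure on
it.

By \eqref{eq:matrix} and the density of $C_c$ in $L^2$, the map $\Pi$ is
continuous from $\Polh(G,H)$ to the set of contractions with the weak operator
topology. A continuous injection of a compact space into a Hausdorff space is a
homeomorphism onto its image. It remains to recall that the product of
operators is separately weakly continuous. \hfill$\square$

\punct{Operators. Proof of Corollary \ref{cor:operators}.}\label{ss:operators}
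a) Let $A\subset G$ and $B\subset H$ be compact neighborhoods of the units. For
$n\in N=\indef R$, the sets $A\times nB$ have the same positive measure $\rho$,
while $\rho(A\times H)<\infty$. So there is a finite maximal family of disjoint
sets $n_iB$ with $n_i\in N$. The closed group $N$ lies in
$\bigcup n_iBB^{-1}$, hence is compact. The same applies to
$\ker R=\indef R^\square$.

A right translation by an element of $R$ multiplies $\rho$ by a constant. If
$G$ is unimodular, it preserves the first marginal of $\rho$, so the constant
is $1$.

\sm

b) For a pair $(\Phi,\Delta)$, consider the closed subgroup
$$
E_{\Phi|\Delta}=\{(g,ug):\ g\in\Phi,\ u\in\Delta\}\subset G\times G.
$$
Equip it with the image of $d\gamma(g)\,du$, where $du$ is the Haar probability
measure on $\Delta$. This measure is left-invariant, since $du$ is invariant
under translations and automorphisms of $\Delta$. Both its marginals equal
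$I_\Phi\cdot\gamma$. We obtain a polyhomomorphism $E^\circ_{\Phi|\Delta}$ with
$\alpha=\beta=1$. Its operator sends $f$ to
$I_\Phi(g)\int_\Delta f(ug)\,du$, so it equals $P_{\Phi|\Delta}$.

Now $R^\square R=E_{\dom R|\ker R}$. As $\indef R\subset\im R=\dom R^\square$,
formula \eqref{eq:alpha} gives the value $\alpha=c$ for the product
$\rho^\square\rho$. Hence this product is $c\,E^\circ_{\dom R|\ker R}$, and
$\Pi\,\Pi^*=c\,P_{\dom R|\ker R}$. For the second identity, replace $\rho$ by
$\rho^\square$.

\sm

c) The operator $P_{\Phi|\Delta}P_{\Psi|\Gamma}$ corresponds to the
polyhomomorphism $E^\circ_{\Psi|\Gamma}E^\circ_{\Phi|\Delta}$. By
Theorem~\ref{th:product}, this product is nonzero and has
$\alpha=[\Delta:\Delta\cap\Psi]^{-1}$ and
$\beta=[\Gamma:\Gamma\cap\Phi]^{-1}$. Apply statement b) to it.
\hfill$\square$

\end{document}
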